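\documentclass{JHEP3}

\usepackage{latexsym}
\usepackage{amsfonts}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\Hv{\vec{{\cal H}}}
\def\lv{\vec\ell}
\def\nb{\overline\nabla}

\title{On the global existence of closed trapped surfaces in spacetimes
with vanishing curvature invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}


\abstract{
Closed trapped surfaces are known to be absent from the standard coordinate
patches of spacetimes with vanishing scalar curvature invariants. The question
is settled here for the whole spacetime, with no assumption on coordinates.
If the metric is analytic, every closed trapped, marginally trapped or
stationary submanifold, of any dimension, carries an infinite subgroup of the
fundamental group of the spacetime. In particular, there are no trapped or
marginally trapped spheres. Analyticity cannot be dropped: in every dimension
$D\geq 4$, a smooth, Ricci-flat and globally hyperbolic metric on
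$\mathbb{R}^D$ is constructed which has vanishing invariants and contains a
trapped sphere.}

\keywords{Black Holes, Classical Theories of Gravity, Differential and
Algebraic Geometry}

\begin{document}

The pp-waves, and more generally the spacetimes in which every polynomial
scalar invariant of the Riemann tensor and its derivatives is zero (VSI
spacetimes), supply classical string backgrounds free of higher-order
corrections \cite{HS,C}. It is thus natural to ask whether any of them can hold
a black hole. Event horizons were excluded for pp-waves in \cite{HR2}, and the
question for the remaining VSI spacetimes was posed in \cite{HR3}. Their local
structure is well understood \cite{PPCM,CMPP,He}. They belong to Kundt's class,
and on suitable coordinate patches the line-element reads
\be
ds^2=-2du\,(dv+Hdu+W_idx^i)+g_{ij}(u,x^k)\,dx^idx^j \label{kundt}
\ee
with $W_i$ linear in $v$. Using Kerr-Schild vector fields and an identity from
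\cite{MS}, Senovilla proved \cite{S} that such a patch contains no closed
trapped or nearly trapped submanifolds, and that the closed marginally trapped
ones are confined to the hypersurfaces $u=$const. More recently, Dotti \cite{D}
has excluded closed trapped submanifolds from any region carrying a function
with causal gradient and suitably convex level sets, of which $u$ is an
instance.

These arguments need one function $u$ defined on the entire submanifold, and
the vanishing of the invariants does not provide it. The range of the
coordinates is discussed at the end of \cite{S}, where it is observed that the
proof applies again to any region of the form (\ref{kundt}) added by an
extension. However, a closed surface may run through several patches without
being contained in any of them.

This note solves the global problem. I show that a simply connected
{\em analytic} VSI spacetime has no closed trapped submanifolds of any
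dimension, nor marginally trapped or stationary ones, nor outer trapped
boundaries. Neither coordinates, nor field equations, nor conditions of
causality or completeness are assumed. The precise result, valid for arbitrary
topology, is statement (C) below. It rests on a maximum principle for Kundt
spacetimes, (A), which contains the theorem of \cite{S}, and on a proof, (B),
that the preferred null direction is globally defined and analytic even where
the curvature vanishes or changes type. This allows Haefliger's theory of
analytic foliations to be used. For {\em smooth} metrics the answer turns out to
be the opposite one: statement (D) gives a vacuum VSI spacetime, diffeomorphic
to $\mathbb{R}^D$, with a trapped sphere.

Let $(V,g)$ be a connected time-oriented spacetime of dimension $D=n+2\geq 3$
and signature $(-,+,\dots,+)$. By $S$ I denote a connected immersed spacelike
submanifold of any positive dimension, with tangent frame $\{\vec e_A\}$, first
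fundamental form $\gamma_{AB}$, connection $\nb$ and Laplacian
$\overline\Delta$. Its mean curvature vector is
$\Hv=-\gamma^{AB}(\nabla_{\vec e_A}\vec e_B)^\perp$, so that for any vector
field $\vec\xi$ with tangential part $\overline\xi^A$
\be
\gamma^{AB}g(\nabla_{\vec e_A}\vec\xi,\vec e_B)=\nb_A\overline\xi^A
+g(\vec\xi,\Hv)\, . \label{div}
\ee
Closed means compact without boundary. $S$ is {\em future trapped} if $\Hv$ is
timelike and future pointing, and {\em weakly} future trapped if at each point
$\Hv$ is future causal or zero; similarly for the past. The weakly trapped class
includes the trapped, nearly trapped and marginally trapped submanifolds of
\cite{MS,S}, as well as the stationary ones ($\Hv=\vec 0$).

By $\Omega$ I denote a compact connected spacelike hypersurface with non-empty
boundary. If $\vec N$ is its future unit normal and $\vec\nu$ the outward unit
normal to $\partial\Omega$ within $\Omega$, put
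$\vec k_\pm=(\vec N\pm\vec\nu)/\sqrt2$ and $\theta_\pm=g(\vec k_\pm,\Hv)$. The
boundary is {\em weakly outer trapped} if $\theta_+\leq 0$, nothing being
required of $\theta_-$.

Call $(V,g)$ a {\em Kundt spacetime} if it has a smooth field $L$ of null lines
whose local generators $\lv$ satisfy
\be
\nabla_{\vec X}\lv\propto\lv \qquad \mbox{for all } \vec X\in L^\perp .
\label{K}
\ee
Then $g(\nabla_{\vec X}\lv,\vec Y)=0$ for $\vec X,\vec Y\in L^\perp$, so that
$L^\perp$ is tangent to a foliation of $V$ by totally geodesic null
hypersurfaces, the {\em leaves} (see \cite{MZ} for this point of view). In a
foliated chart the pieces of leaves, or plaques, are the level sets of a function
$u$, and we may take $\lv=-\nabla u$ to be future pointing. The Hessian of $u$
vanishes on $L^\perp\times L^\perp$, whence
$\nabla\nabla u=du\otimes\alpha+\alpha\otimes du$ for a smooth one-form
$\alpha$. Formula (\ref{div}) with $\vec\xi=\nabla u$ becomes
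\be
\overline\Delta u-2\,\overline\alpha^A\nb_Au=g(\lv,\Hv)\, . \label{ell}
\ee

As $u$ is only local, a substitute is needed for its minimum on $S$. Suppose that
there is no {\em closed transversal}, that is, no closed curve everywhere
transverse to the leaves. Following Novikov \cite{N}, write
$\Lambda\prec\Lambda'$ if a transverse curve along which the local functions $u$
increase goes from the leaf $\Lambda$ to the leaf $\Lambda'$. A path made of such
arcs and of arcs within leaves, with at least one of the former, can be perturbed
into a transverse curve with the same endpoints, and into a closed transversal if
it is closed \cite{CL}. Hence $\prec$ is transitive and $\Lambda\prec\Lambda$
never holds. In particular, a leaf meets a foliated chart in at most one plaque,
and is therefore a closed subset of $V$.

Every non-empty compact set $Q\subset V$ has a {\em lowest leaf}: one which meets
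$Q$ and is preceded by no leaf meeting $Q$. To see this, note that the union
$U_\Lambda$ of the leaves $\Lambda'\succ\Lambda$ is open. If there were no lowest
leaf, the sets $U_\Lambda$ with $\Lambda\cap Q\neq\emptyset$ would cover $Q$, and
so would finitely many of them, $U_{\Lambda_1},\dots,U_{\Lambda_m}$. Each
$\Lambda_i$ would be preceded by some $\Lambda_j$, producing a cycle, which is
impossible. At every point of $Q$ on a lowest leaf, $u|_Q$ has a local minimum.
Highest leaves exist for the same reason.

Now let $S$ be closed with $g(\lv,\Hv)\leq 0$, and let $\Lambda$ be a lowest leaf
for $S$. By (\ref{ell}) and Hopf's strong maximum principle (\cite{GT},
Theorem 3.5), $u|_S$ is constant near each point of $S\cap\Lambda$. This set is
thus open and closed in $S$, so that $S\subset\Lambda$, and (\ref{ell}) gives
$g(\lv,\Hv)=0$. If $g(\lv,\Hv)\geq 0$ one uses a highest leaf.

Next let $\partial\Omega$ be weakly outer trapped, let $\Lambda$ be a lowest leaf
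for $\Omega$, and take $p\in\Omega\cap\Lambda$. A null vector cannot be normal to
$\Omega$, so $u|_\Omega$ has no critical points. Therefore $p\in\partial\Omega$,
and at $p$ the vector $\lv$ is normal to $\partial\Omega$ with
$g(\lv,\vec\nu)=-\vec\nu(u)>0$. It is then a positive multiple of $\vec k_+$.
On $\partial\Omega$ near $p$ we can write $\lv=-\nb u+c_+\vec k_++c_-\vec k_-$
with $c_+>0$, and $2c_+c_-=|\nb u|^2$ because $\lv$ is null. Equation (\ref{ell})
takes the form
$$
\overline\Delta u-\left(2\,\overline\alpha^A+\frac{\theta_-}{2c_+}\nb^Au\right)
\nb_Au=c_+\theta_+\leq 0\, ,
$$
and the strong maximum principle shows again that $\partial\Omega\cap\Lambda$ is
open and closed in $\partial\Omega$, with $\theta_+=0$ there. We have obtained

\medskip
\noindent{\bf (A)} {\em In a Kundt spacetime without closed transversals, every
closed spacelike submanifold on which $g(\lv,\Hv)$ does not change sign lies in a
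leaf and has $g(\lv,\Hv)=0$. In particular, every closed weakly trapped
submanifold lies in a leaf and has $\Hv\propto\lv$. Every weakly outer trapped
boundary $\partial\Omega$ has a component which lies in a leaf and on which
$\theta_+=0$.}
\medskip

{\bf Remark:} The metrics (\ref{kundt}) satisfy (\ref{K}) with $\lv=\partial_v$,
and the function $u$ forbids closed transversals. Thus (A) includes the theorem
of \cite{S}. The dependence of $W_i$ on $v$ is now arbitrary, and only one
component of $\Hv$ needs to have a sign.

The next task is to derive the hypotheses of (A) from the vanishing of the
invariants. The local Kundt property is known for the Riemann tensor
\cite{PPCM,CMPP} and for $p$-forms \cite{OP}. What is required here is an
analytic foliation of {\em all} of $V$, including the points where the tensor
degenerates. Assume that $(V,g)$ is real analytic, and let $T$ be any analytic
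tensor field, not identically zero, such that all complete contractions of
products of $T,\nabla T,\nabla^2T,\dots$ vanish.

Take a null frame $\{\lv,\vec k,\vec m_i\}$ at a point, with $g(\lv,\vec k)=-1$.
A tensor has {\em negative boost order} along $\lv$ if, with its indices raised,
it is a linear combination of tensor products of frame vectors each containing
$\lv$ more often than $\vec k$. This depends only on the direction of $\lv$, and
makes sense for complex null vectors too. I use Hervik's theorem (\cite{He},
Theorem 2.1 and Corollary 3.2, applied to a direct sum): {\em if all the
polynomial invariants of a finite set of real tensors at a point vanish, they all
have negative boost order along one real null direction.}

For a real tensor $Y\neq 0$ such a direction is unique, even among complex ones.
Indeed, let $Y$ have negative boost order along $\lv$ and $\lv'$. If
$g(\lv,\lv')\neq 0$, a multiple of $\lv'$ could serve as $\vec k$, and each
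product in $Y$ would contain both more and fewer $\lv$'s than $\vec k$'s. So
$g(\lv,\lv')=0$. Taking for $\lv'$ the complex conjugate of $\lv$, we find that
the real and imaginary parts of $\lv$ are null and orthogonal, hence parallel.
The direction is therefore real, and two orthogonal real null directions
coincide.

By analyticity, at each $p\in V$ some derivative $Y=\nabla^rT$ is non-zero.
Consequently there is exactly one null line $L_p$ along which all the
$\nabla^jT$ have negative boost order, and near $p$ the field $L$ is determined
by $Y$ alone. It is continuous, since its defining condition is closed, the
solution is unique, and the sphere of null directions is compact.

To prove that $L$ is analytic, choose an analytic null frame near $p$ with
$\lv|_p\in L_p$, and perform the null rotation
$$
\lv(z)=\lv+z^i\vec m_i+\frac12\,\delta_{ij}z^iz^j\,\vec k\, ,\qquad
z\in\mathbb{C}^n .
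$$
That $Y$ has negative boost order along $\lv(z)$ at the point $x$ is expressed by
finitely many equations $P_a(x,z)=0$, polynomial in $z$ and analytic in $x$.
Extend them to $x$ in a small complex ball $U\subset\mathbb{C}^D$ centred at $p$.
For real $x$ they have exactly one solution $z(x)$, which is continuous and
vanishes at $p$. Fix a ball $B\subset\mathbb{C}^n$ centred at $0$, and shrink $U$
so that there are no solutions in $U\times\partial B$ and $z(x)\in B$ for real
$x$. The analytic set $\{P_a=0\}\subset U\times B$ then projects to $U$ properly
and with finite fibres. The image of such a projection is an analytic subset of
$U$, and if it is all of $U$ the projection is a finite holomorphic covering
outside a proper analytic subset $A\subset U$ (\cite{Ch}, \S 3). Now, no proper
analytic subset of $U$ contains all the real points. Hence the image is $U$, and
the connected set $U\setminus A$ contains real points, so that the covering has a
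single sheet. This sheet is the graph of a bounded holomorphic function, which
extends to $U$ by Riemann's theorem. By continuity the extension equals $z(x)$ at
all real points. Thus $L$ is analytic.

Condition (\ref{K}) now follows easily. For $\vec X\in L_p^\perp$ and small $t$,
the parallel transport of $Y$ from $\exp_p(t\vec X)$ back to $p$ is the
convergent series
$$
\sum_{j\geq 0}\frac{t^j}{j!}\,X^{\mu_1}\cdots X^{\mu_j}
\left(\nabla_{\mu_1}\cdots\nabla_{\mu_j}Y\right)\Big|_p \, .
$$
Contraction with $\vec X$ can remove a factor $\vec m_i$ or $\vec k$, but never a
factor $\lv$. Every term has therefore negative boost order along $L_p$. By
uniqueness $L$ is parallel along this geodesic, which gives (\ref{K}). Finally,
Haefliger's theorem (\cite{Ha}; see \cite{CL}, chapter VI) states that {\em a
closed transversal to an analytic foliation of co-dimension one is never
contractible}, whether or not the manifold is compact. Therefore

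\medskip
\noindent{\bf (B)} {\em A simply connected analytic spacetime carrying a
non-trivial analytic tensor field $T$, all of whose invariants of all orders
vanish, is a Kundt spacetime with analytic $L$ and no closed transversals. All
the conclusions of {\rm (A)} hold in it.}
\medskip

{\bf Remark:} This goes beyond the VSI class. If the curvature invariants of $g$
are those of a space of constant curvature, but $g$ is not itself of constant
curvature, one can take for $T$ the Riemann tensor minus its constant-curvature
part. Such a spacetime, if analytic and simply connected, has no closed trapped
submanifolds. This is so even for positive curvature, although de Sitter
spacetime does contain trapped spheres.

For VSI spacetimes the marginal cases left by (A) can be eliminated as well. Let
$(V,g)$ be analytic, simply connected and VSI. Apply (B) with $T$ the Riemann
tensor or, if $g$ is flat, a parallel null vector field. In both cases the
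Riemann tensor has negative boost order along $L$, so it vanishes when all four
of its arguments are in $L^\perp$. Consider the bundle $E=L^\perp/L$ with its
positive-definite metric, and write $[\vec X]$ for the class of
$\vec X\in L^\perp$. By (\ref{K}), $\nabla$ induces a metric connection on $E$
along the leaves, and we have just seen that it is flat. Since $\nabla$ has no
torsion, the connection on $E\oplus\mathbb{R}$ given by
\be
\widehat\nabla_{\vec X}(Z,c)=\left(\nabla_{\vec X}Z+c\,[\vec X],\,
\vec X(c)\right),\qquad \vec X\in L^\perp , \label{aff}
\ee
is also flat along the leaves. I claim that its monodromy is trivial around every
loop $\Gamma$ in a leaf, even if $\Gamma$ is not contractible within that leaf.
The proof adapts the disc argument of Haefliger and Novikov \cite{Ha,N}.

Let $u=0$ at the base point of $\Gamma$, and displace $\Gamma$ into the
neighbouring leaves $u=s$. The displaced paths close up to loops $\Gamma_s$,
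because a leaf meets a chart in at most one plaque. Their monodromy
$M_\Gamma(s)$ is analytic in $s$. Indeed, each analytic foliated chart carries an
analytic frame of $E\oplus\mathbb{R}$ which is parallel along the plaques, the
transition matrices between these frames are analytic functions of $u$ alone, and
$M_\Gamma$ is a finite product of them. Hence, if $M_\Gamma(s)=1$ for small $s$
of one sign, then $M_\Gamma(s)=1$ for all small $s$.

Span $\Gamma$ by a smooth map of a disc into $V$, with a collar formed by the
loops $\Gamma_s$, $s\geq 0$. By Haefliger's general position lemma (\cite{CL},
chapter VI) the map can be perturbed, away from the boundary, so that the local
functions $u$ pull back to Morse functions whose critical points lie in different
leaves. The preimage of a leaf is compact, and is locally a single level set.
Its components are thus circles, apart from finitely many centres and figures of
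eight in the whole disc. Cutting along some of these circles, we divide the disc
into finitely many pieces of three kinds.
\begin{itemize}
\item Small discs around the centres. Their circles are mapped into plaques, and
have trivial monodromy.
\item Annuli filled by circles. By analyticity, if the monodromy is trivial near
one end it is trivial throughout.
\item Pairs of pants around the figures of eight. If $\Gamma'$ and $\Gamma''$ are
the two lobes, suitably oriented, the three families of circles are homotopic
within their leaves to displacements of $\Gamma'$, $\Gamma''$ and
$\Gamma'\Gamma''$. If two of these families have trivial monodromy, two of the
analytic functions $M_{\Gamma'}$, $M_{\Gamma''}$, $M_{\Gamma'\Gamma''}$ are
identically $1$, and then so is the third.
\end{itemize}
Working outwards from the centres, by induction on the number of pieces enclosed,
we arrive at $M_\Gamma=1$, as claimed.

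On each leaf $\Lambda$, then, $E$ has a parallel orthonormal frame $\{Z_i\}$ and
(\ref{aff}) has a parallel section $(-y^iZ_i,1)$. This means that
$[\vec X]=dy^i(\vec X)Z_i$. Thus the $n$ functions $y^i$, defined on the whole of
$\Lambda$, satisfy
\be
g|_\Lambda=\delta_{ij}\,dy^idy^j,\qquad \nabla dy^i=0,\qquad dy^i(\lv)=0 ,
\label{y}
\ee
where $\nabla$ is the connection induced on the totally geodesic $\Lambda$. A
closed weakly trapped $S$ would lie in a leaf with $\Hv\propto\lv$, by (A). Then
$\overline\Delta y^i=-dy^i(\Hv)=0$, the $y^i$ would be constant on $S$, and
(\ref{y}) would give $\gamma_{AB}=0$, which is absurd. Likewise, a component of
$\partial\Omega$ lying in a leaf would be a closed $n$-manifold immersed in
$\mathbb{R}^n$ by the $y^i$, and this is impossible.

If $V$ is not simply connected but $\pi_1(S)$ has finite image in $\pi_1(V)$, a
finite cover of $S$ lifts to the universal cover of $V$, where the above applies.
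The same is true of $\Omega$. This proves the main result:

\medskip
\noindent{\bf (C)} {\em Let $(V,g)$ be an analytic VSI spacetime of dimension
$D\geq 3$. If $S$ is a closed weakly trapped submanifold of any dimension, the
image of $\pi_1(S)$ in $\pi_1(V)$ is infinite. If $\partial\Omega$ is weakly
outer trapped, the image of $\pi_1(\Omega)$ in $\pi_1(V)$ is infinite. In
particular, neither exists when $\pi_1(V)$ is finite. Whatever the topology of
$V$, there are no weakly trapped spheres of dimension two or more, and no
spacelike ball has a weakly outer trapped boundary.}
\medskip

As regards horizons, (C) means that a simply connected analytic VSI spacetime has
no apparent horizon bounding a compact region of a slice, and no trapping horizon
\cite{Hay} or dynamical horizon \cite{AK} with closed sections. The dynamical
horizons found in \cite{S} are foliated by surfaces of constant $u$ and $v$ which
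are chosen to be closed. We now see that, for analytic VSI metrics, all examples
of this kind require an infinite fundamental group.

The topological hypothesis cannot be removed. Consider the product of Misner's
space \cite{HE} with flat directions,
$$
ds^2=-dt^2+t^2d\chi^2+dz^2+dy_1^2+\dots+dy_{n-1}^2,\qquad t<0,
$$
with $\chi$ and the $y$'s periodic. It is flat and analytic, and the tori of
constant $t$ and $z$ have both null expansions equal to $1/t<0$. It is also a
Kundt spacetime, with leaves given locally by $te^\chi=$const, so that the
hypothesis on closed transversals in (A) is needed too.

Less obviously, analyticity cannot be removed either, even in vacuum. The idea is
to let two plane waves approach each other and to keep only the region where they
have not yet interacted. It goes back to Penrose's marginally trapped surface in
the collision of two shock waves, see \cite{EG,KV}. That surface has a corner on
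the collision plane, and the metric is distributional and has null sources. A
smooth vacuum version has recently been given by Li \cite{Li}, who finds a
piecewise smooth outer trapped surface joined along a curve in the collision
section. For the present purpose we need a smooth surface, with both expansions
negative, which stays away from the collision, in a metric which is exactly VSI.

Let $n\geq 2$. Choose any smooth function $\beta(u)\not\equiv 0$ supported in
$(0,1)$ with $|\beta'|\leq 1/4$, and let $a(u)$ solve
$$
a''=-\frac2n\,\beta'^2a\, ,\qquad a=1 \quad\mbox{for } u\leq 0 .
$$
While $a$ is positive it is concave, with $a\leq 1$ and $a'\geq -1/16$. Hence
$a>0$ on $[0,1]$ and $a'(1)<0$, so that $a=b(f-u)$ for $u\geq 1$, with constants
$b>0$ and $f>1$. For $u<f$ consider the plane wave
\be
ds^2=-2dudv+h(u),\qquad
h(u)=a^2\left(e^{2\beta}dx_1^2+e^{-2\beta}dx_2^2+dx_3^2+\dots+dx_n^2\right).
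\label{pw}
\ee
The only possibly non-zero component of its Ricci tensor is
$R_{uu}=-(na''/a+2\beta'^2)=0$, and it is flat for $u\leq 0$ and for $u\geq 1$.
I first construct a future trapped disc in (\ref{pw}), made of a tube which
crosses the wave and a cap behind the wave.

The tube is defined by
\be
|x|=r_0\equiv\frac{\sqrt3}{b}\, ,\qquad v=v(u),\qquad
\frac{dv}{du}=-\frac{1}{2w^2}\, ,\label{tube}
\ee
where $|x|^2=\sum_ix_i^2$ and $w(u)>0$ is to be chosen. Its tangent space is
spanned by that of the sphere $|x|=r_0$ and the unit vector
$\vec\tau=-w\partial_u+(2w)^{-1}\partial_v$. Its unit normals are the future
timelike $\vec N=w\partial_u+(2w)^{-1}\partial_v$ and the outward normal
$\vec\nu$ to the sphere in the metric $h(u)$. The surfaces $x=$const are flat and
totally geodesic, so that $\nabla_{\vec\tau}\vec N=w'\vec\tau$ and
$g(\nabla_{\vec\tau}\vec\nu,\vec\tau)=0$. By (\ref{div}) the null expansions are
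\be
g(\vec N\pm\vec\nu,\Hv)=w'+\mu w\pm K\, ,\qquad
\mu=(n-1)\frac{a'}{a}-\beta'\left(\nu_1^2-\nu_2^2\right)\leq\frac14\, .
\label{exp}
\ee
Here $K(u,x)>0$ is the mean curvature (the trace of the second fundamental form)
of the sphere in the flat metric $h(u)$, $\mu$ is half the trace of $h'(u)$ on
its tangent space, and $\nu_i$ are the orthonormal components of $\vec\nu$.

Let $K_0$ be the maximum of $K$ for $0\leq u\leq 1$. Fix constants
$\kappa>2K_0+1/2$ and $u_1$ with $1<u_1<\min(f,2)$, and take a smooth $w$ with
$$
w=1\quad (u\geq u_1),\qquad -\kappa\leq w'\leq 0\quad (1\leq u\leq u_1),\qquad
w'=-\kappa\quad (u\leq 1).
$$
Then $w\geq 1$ everywhere, and $w\leq 1+2\kappa$ for $u\geq 0$. Both expansions
(\ref{exp}) are negative, as is checked in three ranges.
\begin{itemize}
\item For $1\leq u<f$ we have $\mu=-(n-1)/(f-u)$ and $K=-\mu/\sqrt3$, so they are
at most $(n-1)(1/\sqrt3-w)/(f-u)<0$.
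\item For $0\leq u\leq 1$ they are at most $-\kappa+(1+2\kappa)/4+K_0<0$.
\item For $u\leq 0$ we have $\mu=0$ and $K\leq K_0$, so they are at most
$-\kappa+K_0<0$.
\end{itemize}

To attach the cap, use in the flat region $u\geq 1$ the coordinates
$$
X^i=a\,x_i\, ,\qquad \bar v=v-\frac{\rho^2}{2(f-u)}\, ,\qquad \rho=|X| ,
$$
in which $ds^2=-2dud\bar v+\delta_{ij}dX^idX^j$. On the tube $\rho=\sqrt3(f-u)$,
and for $u\geq u_1$ we get $d\bar v/du=-1/2+3/2=1$. This part of the tube is
therefore the cone $u=f-\rho/\sqrt3$ in a timelike hyperplane
$\bar v-u=$const, whose metric is $-2du^2+\delta_{ij}dX^idX^j$. Round off its
vertex within the hyperplane, replacing the cone by the graph $u=f-\phi(\rho)$.
Here $\phi$ is smooth, even and convex, with $\phi''(0)>0$, and
$\phi=\rho/\sqrt3$ for $\rho\geq\rho_1$, where $0<\rho_1<\sqrt3(f-u_1)$.
Convexity gives $\phi>0$, $\phi\geq\rho/\sqrt3$, and $0<\phi'\leq 1/\sqrt3$ for
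$\rho>0$. Thus the cap $\rho\leq\rho_1$ is spacelike and lies in $u_1<u<f$. The
hyperplane being totally geodesic, $\Hv$ is proportional to the future unit
normal to the graph within it. The expansion along this normal is
$$
-\sqrt2\left[\frac{\phi''}{(1-2\phi'^2)^{3/2}}
+\frac{(n-1)\,\phi'}{\rho\,(1-2\phi'^2)^{1/2}}\right]<0 ,
$$
with limit $-\sqrt2\,n\,\phi''(0)$ at $\rho=0$. So the cap is future trapped too.
Observe also that $\rho\leq\sqrt3(f-u)$ on the cap, whence $v$ does not exceed
there the value $v(u)$ of (\ref{tube}).

At the other end, for $u\leq 1$, we have $w=\kappa(u_*-u)$ with a constant
$u_*>1$, and therefore $v=v_*-[2\kappa^2(u_*-u)]^{-1}$. The constant $v_*$ is
free, because $\partial_v$ is a Killing vector. Put $\lambda=2\kappa^2(u_*+1)^2$
and $v_*=u_*/\lambda$. The profile of the tube for $u\leq 1$ is then the
hyperbola
\be
(u_*-u)(u_*-\lambda v)=(u_*+1)^2 . \label{hyp}
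\ee
It passes through $u=\lambda v=-1$ and is symmetric under the reflection
$$
\sigma:\ (u,v,x)\mapsto(\lambda v,\,u/\lambda,\,x).
$$
Let $S_1$ be the part $u\geq -1$ of the capped tube. It is an embedded future
trapped $n$-disc. Since $v(u)$ is decreasing, $\lambda v\leq -1\leq u$ on $S_1$,
with equalities only on its boundary.

Now define the spacetime
\be
V=\{u<f,\ \lambda v<f,\ \min(u,v)<0\},\qquad
ds^2=-2dudv+h\left(\max(u,\lambda v)\right). \label{two}
\ee
As $h(u)$ is constant for $u\leq 0$, the metric on the open set $\{v<0\}$ is just
(\ref{pw}), and the open set $\{u<0\}$ is its image under $\sigma$. These two
sets cover $V$. Hence (\ref{two}) is smooth, Ricci-flat and everywhere locally
isometric to a plane wave, so that it is VSI, and $\sigma$ is an isometry which
preserves the time orientation. The discs $S_1\subset\{v<0\}$ and $\sigma(S_1)$
meet only along their common boundary. Near it, their union is the product of the
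hyperbola (\ref{hyp}) and the sphere $|x|=r_0$. Thus $S_1\cup\sigma(S_1)$ is a
smooth embedded future trapped sphere.

The set $V$ is open and star-shaped, hence diffeomorphic to $\mathbb{R}^D$. Along
future causal curves $u$ and $v$ do not decrease, and $u+v$ is a time function.
The causal curves between two given points thus remain over a compact rectangle
of the $(u,v)$-plane, all of which belongs to $V$. There $h$ is uniformly
positive, and $h(\dot x,\dot x)\leq 2\dot u\dot v\leq(\dot u+\dot v)^2/2$ bounds
their coordinate length. By the Arzel\`a-Ascoli theorem the causal diamonds are
compact, and $V$ is globally hyperbolic. Altogether

\medskip
\noindent{\bf (D)} {\em For every $D\geq 4$ there is a smooth, Ricci-flat,
globally hyperbolic VSI metric on $\mathbb{R}^D$ which contains an embedded future
trapped $(D-2)$-sphere. It is covered by two coordinate patches of the form
{\rm (\ref{kundt})}, each of them a portion of a vacuum plane wave.}
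\medskip

{\bf Remark:} There is no conflict with \cite{S}, since neither patch contains
the whole sphere. The two waves single out different null directions, and the
flat region between them allows one to change from the first to the second. By
(B), this cannot happen for analytic metrics. Moreover, being trapped is an open
condition on the metric in the $C^1$ topology. Hence (C) implies that (\ref{two})
cannot be $C^1$-approximated near the sphere by analytic VSI metrics.

Two questions are not answered here. One concerns event horizons, whose
definition needs a notion of infinity: all the above refers to trapped
submanifolds and to the horizons defined by them. The other concerns
completeness. The spacetime (\ref{two}) is future null incomplete, as Penrose's
theorem \cite{HE} demands, and if it is continued as a vacuum solution across the
collision there is no reason for the invariants to remain zero. I do not know
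whether a smooth, simply connected, Ricci-flat VSI spacetime can contain a closed
trapped surface and be geodesically complete.

\begin{thebibliography}{99}

\bibitem{HS} G.T. Horowitz and A.R. Steif, {\em Spacetime singularities in string
theory}, Phys. Rev. Lett. {\bf 64} (1990) 260.

\bibitem{C} A.A. Coley, {\em A class of exact classical solutions to string
theory}, Phys. Rev. Lett. {\bf 89} (2002) 281601 [hep-th/0211062].

\bibitem{HR2} V.E. Hubeny and M. Rangamani, {\em No horizons in pp-waves}, JHEP
{\bf 11} (2002) 021 [hep-th/0210234].

\bibitem{HR3} V.E. Hubeny and M. Rangamani, {\em Horizons and plane waves: a
review}, hep-th/0311053.

\bibitem{PPCM} V. Pravda, A. Pravdov\'a, A. Coley and R. Milson, {\em All
spacetimes with vanishing curvature invariants}, Class. Quantum Grav. {\bf 19}
(2002) 6213 [gr-qc/0209024].

\bibitem{CMPP} A. Coley, R. Milson, V. Pravda and A. Pravdov\'a, {\em Vanishing
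scalar invariant spacetimes in higher dimensions}, Class. Quantum Grav. {\bf 21}
(2004) 5519 [gr-qc/0410070].

\bibitem{He} S. Hervik, {\em A spacetime not characterised by its invariants is
of aligned type II}, Class. Quantum Grav. {\bf 28} (2011) 215009
[arXiv:1109.2551].

\bibitem{MS} M. Mars and J.M.M. Senovilla, {\em Trapped surfaces and symmetries},
Class. Quantum Grav. {\bf 20} (2003) L293.

\bibitem{S} J.M.M. Senovilla, {\em On the existence of horizons in spacetimes
with vanishing curvature invariants}, JHEP {\bf 11} (2003) 046 [hep-th/0311172].

\bibitem{D} G. Dotti, {\em Obstructions for trapped submanifolds},
arXiv:2504.01207; see also {\em Convex foliations and trapped submanifolds},
arXiv:2606.10910.

\bibitem{MZ} L. Mehidi and A. Zeghib, {\em Introduction to Kundt spaces},
arXiv:2410.12531.

\bibitem{N} S.P. Novikov, {\em Topology of foliations}, Trans. Moscow Math. Soc.
{\bf 14} (1965) 268.

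\bibitem{CL} C. Camacho and A. Lins Neto, {\em Geometric theory of foliations},
Birkh\"auser, Boston 1985.

\bibitem{GT} D. Gilbarg and N.S. Trudinger, {\em Elliptic partial differential
equations of second order}, 2nd ed., Springer, Berlin 1983.

\bibitem{OP} M. Ortaggio and V. Pravda, {\em Electromagnetic fields with
vanishing scalar invariants}, arXiv:1506.04538.

\bibitem{Ch} E.M. Chirka, {\em Complex analytic sets}, Kluwer, Dordrecht 1989.

\bibitem{Ha} A. Haefliger, {\em Structures feuillet\'ees et cohomologie \`a
valeur dans un faisceau de groupo\"{\i}des}, Comment. Math. Helv. {\bf 32} (1958)
248.

\bibitem{Hay} S.A. Hayward, {\em General laws of black-hole dynamics}, Phys. Rev.
{\bf D 49} (1994) 6467.

\bibitem{AK} A. Ashtekar and B. Krishnan, {\em Dynamical horizons and their
properties}, Phys. Rev. {\bf D 68} (2003) 104030.

\bibitem{HE} S.W. Hawking and G.F.R. Ellis, {\em The large scale structure of
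space-time}, Cambridge University Press, Cambridge 1973.

\bibitem{EG} D.M. Eardley and S.B. Giddings, {\em Classical black hole production
in high-energy collisions}, Phys. Rev. {\bf D 66} (2002) 044011.

\bibitem{KV} E. Kohlprath and G. Veneziano, {\em Black holes from high-energy
beam-beam collisions}, JHEP {\bf 06} (2002) 057.

\bibitem{Li} J. Li, {\em Outer trapped surface formation from gravitational waves
collision}, arXiv:2610.26320.

\end{thebibliography}

\end{document}
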